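# A short proof of Korhonen's theorem on the Jordan blocks of unipotent elements on $\mathfrak{psl}(V)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korhonen determined the Jordan blocks of a unipotent element $u\in\mathrm{SL}(V)$ on the irreducible module $\mathfrak{psl}(V)$ in terms of its Jordan blocks on $V\otimes V^*$. We give a one-page proof that uses only elementary linear algebra. The element $u$ cyclically permutes a family of projections of $V$. One or two such families span an orthogonal direct summand of $\operatorname{End}(V)$ for the trace form, and passing to $\mathfrak{psl}(V)$ changes only this summand.

## 1. Introduction

Let $K$ be a field of characteristic $p>0$, and let $V$ be a $K$-vector space of dimension $n\ge2$. The group $\mathrm{GL}(V)$ acts by conjugation on $A=\operatorname{End}(V)\cong V\otimes V^*$. For a subspace $M\subseteq A$ containing the identity $I$, put
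$$M^0=\{a\in M:\operatorname{tr}a=0\},\qquad \overline M=M^0/(M^0\cap KI).$$
Let $L=\overline A=\mathfrak{psl}(V)$. When $K$ is algebraically closed, $L$ is the irreducible $\mathrm{SL}(V)$-module of highest weight $\varpi_1+\varpi_{n-1}$. This is standard, and a proof is recalled in the appendix.

Fix a unipotent element $u\in\mathrm{SL}(V)$. Let $q=p^\alpha\geq 1$ be **the largest power of $p$ dividing every Jordan block size of $u$ on $V$**. Write $r_j(M)$ for the number of Jordan blocks of size $j$ of $u$ on a module $M$.

**Theorem 1** (Korhonen [K1, Theorem 6.1]). *The Jordan blocks of $u$ on $L$ are given by the following table. In each case $r_j(L)=r_j(A)$ for every size $j$ not listed.*

| Case | Hypothesis | Conclusion |
|---|---|---|
| (i) | $p\nmid n$ | $r_1(L)=r_1(A)-1$ |
| (ii) | $q=1$ and $p\mid n$ | $r_1(L)=r_1(A)-2$ |
| (iii)(a) | $q>1$ and $p\mid n/q$ | $r_q(L)=r_q(A)-2$ and $r_{q-1}(L)=2$ |
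| (iii)(b) | $q>2$ and $p\nmid n/q$ | $r_q(L)=r_q(A)-1$ and $r_{q-2}(L)=1$ |
| (iii)(c) | $q=2$ and $p\nmid n/q$ | $r_2(L)=r_2(A)-1$ |

### Previous work

The only earlier proof of Theorem 1 that I know is the original one. It has three parts.

1. The smallest Jordan block size on $A$ is found using theorems of Benson–Carlson [BC] and Glasby–Praeger–Xia [GPX] on tensor products [K1, §4].
2. An explicit tensor $\delta$ is shown to satisfy $(u-1)^{q-1}\cdot\delta=I$. This takes several pages of binomial sums, using Lucas' theorem and the Chu–Vandermonde identity [K1, §5].
3. A lemma on the Jordan blocks of an invariant hyperplane is applied twice, together with a duality argument [K1, §6].

Korhonen later refined the theorem in characteristic two [K2], quoting [K1] for the block sizes. He also proved an analogue for nilpotent elements [K3] by the same strategy. The calculation there is shorter, but it does not prove Theorem 1: the nilpotent answer is different in cases (iii)(b) and (iii)(c).

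### What is new

The contribution of this note is a proof that needs none of the three parts above. It uses the Jordan normal form, orthogonal complements, and the identities
$$(x-1)^q=x^q-1,\qquad (x-1)^{q-1}=1+x+\dots+x^{q-1}\tag{1}$$
in $K[x]$. The second identity is the first divided by $x-1$.

The proof exhibits a common direct summand of $A$ and $L$, and the five cases reduce to two. Let $J_d=K[x]/((x-1)^d)$ be the Jordan block of size $d$, with $u$ acting as multiplication by $x$. Set $J_d=0$ for $d\le0$.

**Theorem 2.** *Every Jordan block of $u$ on $A$ has size at least $q$. Moreover, there is a $u$-stable subspace $C\subseteq A$ such that, as $K[u]$-modules:*

*(a) if $p\nmid n/q$, then $A\cong C\oplus J_q$ and $L\cong C\oplus J_{q-2}$;*

*(b) if $p\mid n/q$, then $A\cong C\oplus J_q\oplus J_q$ and $L\cong C\oplus J_{q-1}\oplus J_{q-1}$.*

Theorem 1 follows at once. Part (a) with $q=1$, $q=2$ and $q>2$ gives (i), (iii)(c) and (iii)(b), respectively. Part (b) with $q=1$ and $q>1$ gives (ii) and (iii)(a). The exact values $r_{q-2}(L)=1$ and $r_{q-1}(L)=2$ hold because $C$ has no block of size less than $q$.

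The proof works over any field of characteristic $p$. It also applies to elements that are not unipotent (Section 3).

Some of its ingredients are familiar. The decomposition in Step 1 is the classical fact that $J_{qk}$ is induced from $\langle u^q\rangle$, which is also used in [K1, §4]. Writing $I$ as the sum of the conjugates of a projection is the idea behind the easy direction of Higman's criterion [H]. An element like $f_0$ in Step 4 appears in [K1, §6], and invariant bilinear forms on $A$ are studied in [K2]. The new step is to take whole orbits of projections and split off their span with the trace form.

## 2. Proof of Theorem 2

Put $m=n/q$. Define $\sigma(a)=uau^{-1}$ for $a\in A$, and let $X=\sigma-1$. Note that $\operatorname{tr}(Xa)=0$ for all $a\in A$.

**Step 1: a cycle of projections.** Fix a decomposition of $V$ into Jordan blocks. By (1), a block of size $qk$ is $K[x]/((x^q-1)^k)$. It is the direct sum of the $k$-dimensional subspaces
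$$\operatorname{span}\{x^i,x^{i+q},\dots,x^{i+(k-1)q}\},\qquad 0\le i<q.$$
Multiplication by $x$ permutes these subspaces cyclically, because the relation $(x^q-1)^k=0$ expresses $x^{kq}$ in terms of $1,x^q,\dots,x^{(k-1)q}$. Summing over the blocks gives
$$V=\bigoplus_{i\in\mathbb Z/q}U_i,\qquad uU_i=U_{i+1},\qquad \dim U_i=m.$$
Let $e_i\in A$ be the projection onto $U_i$ along the other summands. Then
$$\sigma(e_i)=e_{i+1},\qquad \sum_i e_i=I,\qquad e_ie_j=\delta_{ij}e_j,\qquad \operatorname{tr}e_i=m.\tag{2}$$
The $e_i$ are linearly independent, so their span $E$ is isomorphic to $K[x]/(x^q-1)=J_q$. By (1) and (2), it has the Jordan basis
$$e_0,\ Xe_0,\ \dots,\ X^{q-1}e_0=I.\tag{3}$$

If $a\in A$ is fixed by $\sigma$, then
$$X^{q-1}(e_0a)=\sum_{i=0}^{q-1}\sigma^i(e_0a)=\sum_i e_ia=a.$$
A Jordan block of $A$ of size less than $q$ would contain a fixed vector outside $X^{q-1}A$. Hence every block of $A$ has size at least $q$.

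**Step 2: splitting by the trace form.** The bilinear form $(a,b)=\operatorname{tr}(ab)$ on $A$ is symmetric and $\sigma$-invariant. Suppose that $P\subseteq A$ is a $\sigma$-stable subspace that contains $I$ and on which the form is nondegenerate. Then $C=P^\perp$ is a $\sigma$-stable complement to $P$. Every $c\in C$ satisfies $\operatorname{tr}c=(c,I)=0$, so $A^0=C\oplus P^0$. Since $KI\subseteq P$, we obtain
$$A=C\oplus P,\qquad L\cong C\oplus\overline P.\tag{4}$$
It remains to choose $P$.

**Step 3: the case $p\nmid m$.** By (2), the Gram matrix of the $e_i$ is $m\mathbf 1_q$, where $\mathbf 1_q$ is the $q\times q$ identity matrix. This is invertible, so we may take $P=E\cong J_q$.

Since $\operatorname{tr}e_0\ne0$, deleting the first vector of (3) leaves a basis of $E^0$. If $q=1$, then $E^0=0$. If $q\geq 2$, then $\overline E$ is the quotient of $E^0$ by the span of the last vector of (3). In both cases $\overline E\cong J_{q-2}$, and (4) proves (a).

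**Step 4: the case $p\mid m$.** By the maximality of $q$, one of the Jordan blocks of $V$ has size $qk$ with $p\nmid k$. Let $f_i\in A$ agree with $e_i$ on this block and vanish on the other blocks. Then
$$\sigma(f_i)=f_{i+1},\qquad e_if_j=f_if_j=\delta_{ij}f_j,\qquad \operatorname{tr}f_i=k.$$
As in Step 1, the span $F$ of the $f_i$ is isomorphic to $J_q$. Since $m=0$ in $K$, the Gram matrix of $e_0,\dots,e_{q-1},f_0,\dots,f_{q-1}$ is
$$\begin{pmatrix}0&k\mathbf 1_q\\ k\mathbf 1_q&k\mathbf 1_q\end{pmatrix}.$$
This is invertible. Hence the $2q$ vectors are linearly independent, and we may take $P=E\oplus F\cong J_q\oplus J_q$.

The trace vanishes on the hyperplane $E\oplus XF$ of $P$ but not on $f_0$, so $P^0=E\oplus XF$. Therefore
$$\overline P\cong (E/KI)\oplus XF\cong J_{q-1}\oplus J_{q-1},$$
and (4) proves (b). ∎

## 3. Consequences

### Elements that are not unipotent

**Proposition 3.** *Let $u$ be any element of $\mathrm{GL}(V)$ whose eigenvalues lie in $K$, and define $q$ as before. Then (a) and (b) of Theorem 2 hold, and every Jordan block of $u$ on $A$ with eigenvalue $1$ has size at least $q$.*

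*Proof.* A block of $V$ of size $qk$ with eigenvalue $\mu\neq 0$ is $K[x]/((x^q-\mu^q)^k)$. The defining relation is again a polynomial in $x^q$, so the subspaces $U_i$ are constructed as in Step 1. The rest of Section 2 is unchanged. ∎

### Symplectic and orthogonal groups

The other two main results of [K1] follow by cancelling a common summand, as they do there.

**Corollary 4** ([K1, Corollaries 6.2 and 6.3]). *Let $K$ be algebraically closed with $p>2$. Let $(H,M,\lambda)$ be either $(\mathrm{Sp}(V),\wedge^2V,\varpi_2)$ with $n\ge4$, or $(\mathrm{SO}(V),S^2V,2\varpi_1)$ with $n\ge5$. For unipotent $u\in H$, Theorem 1 holds with $A$ replaced by $M$ and $L$ replaced by the irreducible module $L_H(\lambda)$.*

*Proof.* We use the standard description of $L_H(\lambda)$: the composition factors of $M$ are $L_H(\lambda)$ together with one trivial module if $p\nmid n$, or two if $p\mid n$. See [S, 1.14 and 8.1] and [M, Proposition 4.2.2, Lemmas 4.7.3 and 4.8.2].

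Write $A=A_+\oplus A_-$, where $A_+$ and $A_-$ consist of the self-adjoint and skew-adjoint operators for the form defining $H$. Then $A_+\cong M$ as $H$-modules, $I\in A_+$, and the trace vanishes on $A_-$. Thus $L\cong\overline{A_+}\oplus A_-$. Passing from $A_+$ to $\overline{A_+}$ removes one trivial factor if $p\nmid n$ and two if $p\mid n$, so $\overline{A_+}\cong L_H(\lambda)$. Hence
$$r_j(L_H(\lambda))-r_j(M)=r_j(L)-r_j(A)\qquad\text{for all }j.$$
Also $r_j(M)=r_j(A)=0$ for $j<q$, by Theorem 2 and because $M$ is a summand of $A$. The result now follows from Theorem 1. ∎

## Appendix: $L$ is irreducible of highest weight $\varpi_1+\varpi_{n-1}$

Let $K$ be algebraically closed, fix a basis of $V$, and let $\epsilon_{ij}$ be the matrix units. The $\epsilon_{ij}$ with $i\ne j$ have distinct nonzero weights for the diagonal torus of $\mathrm{SL}(V)$, and the diagonal matrices have weight zero.

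Let $N\subseteq A^0$ be an $\mathrm{SL}(V)$-submodule not contained in $KI$. As $N$ is the sum of its weight spaces, it contains either some $\epsilon_{ij}$ with $i\neq j$, or a diagonal matrix $h$ with two entries $h_i\ne h_j$. In the second case it also contains
$$(I+\epsilon_{ij})\,h\,(I-\epsilon_{ij})-h=(h_j-h_i)\epsilon_{ij}.$$
So in both cases $N$ contains an off-diagonal matrix unit. Since $\mathrm{GL}(V)=K^\times\,\mathrm{SL}(V)$, it contains every $\mathrm{GL}(V)$-conjugate of this unit, that is, every matrix of rank one and trace zero. These include all $\epsilon_{ij}$ and all $\epsilon_{ii}-\epsilon_{jj}+\epsilon_{ji}-\epsilon_{ij}$ with $i\ne j$, so $N=A^0$.

Thus $L$ is irreducible. Its highest weight is the weight of $\epsilon_{1n}$, namely $\varpi_1+\varpi_{n-1}$.
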